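\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Hatori's extension theorem]
{A short proof of Hatori's theorem on isometries between
groups of invertible elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hatori's theorem that a surjective isometry
between open subgroups of the invertible groups of two unital Banach
algebras is the restriction of a surjective real-linear isometry, plus
a constant from the radical. The proof is self-contained. It needs no
spectra, no numerical ranges and no previous extension theorem, and it
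applies to real as well as complex algebras.
\end{abstract}

\maketitle

\section{Introduction}
Distances alone often determine algebraic structure. The first result of
this kind is due to Mazur and Ulam \cite{mu}: surjective isometries
between normed spaces are affine. Mankiewicz \cite{man} showed that an
isometry from a non-empty \emph{connected} open set of one normed space
onto an open set of another extends to a surjective affine isometry. For
disconnected sets this fails \cite[Example 2.3]{h}, and the invertible
group of a Banach algebra may have many components.

Hatori nevertheless proved that every surjective isometry $T$ between
open subgroups of the invertible groups of unital complex Banach algebras
has the form $L+u_0$, where $L$ is a surjective real-linear isometry and
$u_0$ lies in the radical (\cite[Theorem 3.2]{h}; see also
\cite[Theorem 3.2]{h2}). His proof first obtains $u_0$ as the limit of
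$T$ at $0$ and places it in the radical by a spectral radius criterion.
It then shows that $T-u_0$ is odd and homogeneous, and constructs $L$
from its values on a convex cone around the unit. Finally it reaches the
whole subgroup through numerical ranges and the theorem of Bohnenblust
and Karlin \cite{bk} that the numerical radius is equivalent to the norm.
Peralta \cite{p} gave a second proof, which covers Jordan--Banach
algebras as well. It takes $L$ from Mankiewicz's theorem, and it also
treats the radical by a spectral radius criterion.

We keep Hatori's cone and simplify the argument in two ways. First, an
element of the algebra is determined by its distances to the points of
the cone, and this follows in a few lines from the formula for a
difference of two squares (Lemma \ref{dist}). This handles all components
at once. Second, we leave the radical to the end. The constant $u_0$ then
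comes with the construction of $L$, so that no limit at $0$, oddness or
homogeneity has to be established. Multiplication by $2$ shows that the
target group is invariant under translation by $u_0$, and this puts $u_0$
in the radical directly. Neither argument uses complex scalars.

Section \ref{lem} contains two lemmata, and Section \ref{ext} the theorem.
The Mazur--Ulam part of the proof (Lemma \ref{centre} and Step 1) is not
new. It is a condensed form of \cite[Lemmas 2.1 and 2.2]{h}, proved here
so that nothing has to be quoted. The ideas of defining $L$ by differences
and of comparing distances in order to identify $T$ with $L+u_0$ also come
from \cite{h}.

Banach algebras below are real or complex. A unital Banach algebra $A$
has a unit $e=e_A$ of norm one; this usual convention is also in force in
the proofs in \cite{h,p}. We write $A^{-1}$ for the invertible group,
$\rad(A)$ for the intersection of the maximal left ideals, and $D(c,r)$
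for the open ball with centre $c$ and radius $r$. The cone mentioned above
is
\[
\Omega_A=\{te+a: a\in A,\ t>\|a\|\}.
\]
It is open and convex, it contains $e$, and its elements are invertible by
the Neumann series. An open subgroup of $A^{-1}$ is also closed in
$A^{-1}$, its complement being a union of cosets. Hence
\emph{every open subgroup of $A^{-1}$ contains $\Omega_A$}. Since
$a=(te+a)-te$, \emph{every element of $A$ is a difference of two elements
of $\Omega_A$}.

\section{Lemmata}\label{lem}
A set $K$ is \emph{symmetric about} $c$ if $2c-K=K$. The first lemma is
classical (cf.\ \cite{man}). Its proof is the reflection argument of
V\"ais\"al\"a \cite{v}, which rests on ideas of Vogt \cite{vogt}.

\begin{lemma}\label{centre}
Let $F$ be an isometry from a bounded subset $K$ of a normed space onto a
subset $K'$ of a normed space. If $K$ is symmetric about $c\in K$ and $K'$
is symmetric about $c'$, then $F(c)=c'$.
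\end{lemma}

\begin{proof}
The group $G$ of isometries of $K$ onto itself contains the reflection
$\rho(z)=2c-z$, and $\lambda=\sup_{g\in G}\|g(c)-c\|$ is finite. For
$g\in G$,
\[
2\|g(c)-c\|=\|\rho g(c)-g(c)\|=\|g^{-1}\rho g(c)-c\|\le\lambda .
\]
Thus $2\lambda\le\lambda$, and every element of $G$ fixes $c$. For the
element $z\mapsto F^{-1}(2c'-F(z))$ this says that $F(c)=c'$.
\end{proof}

The second lemma replaces the numerical range. It is akin to the classical
fact that $e$ is an extreme point of the unit ball (cf.\ \cite{bk}), but
we do not use that fact.

\begin{lemma}\label{dist}
Let $A$ be a unital Banach algebra and $a,b\in A$. If $\|x-a\|=\|x-b\|$
for all $x\in\Omega_A$, then $a=b$.
\end{lemma}

\begin{proof}
Put $h=a-b$. Let $n$ be a positive integer and $t>\|a\|+n\|h\|$. For each
integer $j$ with $|j|\le n$ the point $x=te+a+jh$ lies in $\Omega_A$, so
\[
\|te+jh\|=\|te+(j+1)h\| .
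\]
Hence $\|te\pm nh\|=\|te\|=t$, and
\[
4tn\|h\|=\|(te+nh)^2-(te-nh)^2\|\le 2t^2 ,
\]
that is, $2n\|h\|\le t$. Letting $t$ decrease to $\|a\|+n\|h\|$ gives
$n\|h\|\le\|a\|$. As $n$ is arbitrary, $h=0$.
\end{proof}

\section{Extension of the isometry}\label{ext}

\begin{theorem}\label{main}
Let $T:\mfA\to\mfB$ be a surjective isometry between open subgroups
$\mfA\subset A^{-1}$ and $\mfB\subset B^{-1}$, where $A$ and $B$ are real
or complex unital Banach algebras. Then
\[
T(a)=L(a)+u_0\qquad(a\in\mfA)
\]
for a surjective real-linear isometry $L:A\to B$ and some $u_0\in\rad(B)$.
\end{theorem}

\begin{proof}
\emph{Step 1: midpoints.} We claim that
\begin{equation}\label{mid}
T\Bigl(\frac{x+y}{2}\Bigr)=\frac{T(x)+T(y)}{2}\qquad(x,y\in\Omega_A).
\end{equation}
The segment $[x,y]$ and its image are compact, so there is $\delta>0$ with
$D(p,\delta)\subset\mfA$ and $D(T(p),\delta)\subset\mfB$ for all
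$p\in[x,y]$. If $p,q\in[x,y]$ and $\|p-q\|<2\delta$, then $T$ maps
\[
D(p,\delta)\cap D(q,\delta)\quad\text{onto}\quad
D(T(p),\delta)\cap D(T(q),\delta).
\]
These sets contain, and are symmetric about, the points $(p+q)/2$ and
$(T(p)+T(q))/2$ respectively. By Lemma \ref{centre}, \eqref{mid} holds for
the pair $p,q$. Now divide $[x,y]$ into an even number of equal parts
shorter than $\delta$. The images of the successive division points form
an arithmetic progression from $T(x)$ to $T(y)$, and its middle term gives
\eqref{mid}.

\smallskip
\emph{Step 2: the linear map.} Define $L:A\to B$ by
\[
L(x-y)=T(x)-T(y)\qquad(x,y\in\Omega_A).
\]
This is unambiguous: if $x-y=x'-y'$, then $x+y'=x'+y$, and \eqref{mid}
gives $T(x)+T(y')=T(x')+T(y)$. Since $T$ is an isometry, $L$ preserves
norms. For $a,b\in A$ and $t>\|a\|+\|b\|$,
\[
L(a)+L(b)=\bigl(T(te+a)-T(te)\bigr)+\bigl(T(te)-T(te-b)\bigr)=L(a+b).
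\]
So $L$ is an additive isometry, and hence is real-linear. Its definition
now shows that $T-L$ has a constant value $u_0$ on $\Omega_A$. The real
subspace $L(A)$ contains the non-empty open set $T(\Omega_A)-u_0$, so
$L(A)=B$.

\smallskip
\emph{Step 3: the whole group.} Given $a\in\mfA$, choose $b\in A$ with
$T(a)=L(b)+u_0$. For all $x\in\Omega_A$,
\[
\|x-a\|=\|T(x)-T(a)\|=\|L(x)-L(b)\|=\|x-b\| .
\]
Lemma \ref{dist} gives $b=a$. Thus $T=L+u_0$ on $\mfA$.

\smallskip
\emph{Step 4: the radical.} The groups $\mfA$ and $\mfB$ contain $2e_A$
and $2e_B$ respectively, so $2\mfA=\mfA$ and $2\mfB=\mfB$. Doubling the
equality $\mfB=L(\mfA)+u_0$, we get
\[
\mfB=L(\mfA)+2u_0=\mfB+u_0 .
\]
Multiplying on the left by $g\in\mfB$ gives $\mfB=\mfB+gu_0$, and
therefore also $\mfB=\mfB-gu_0$. Each $b\in B$ is a difference of two
elements of $\mfB$, so $\mfB=\mfB+bu_0$. In particular, $e_B+bu_0$ is
invertible for every $b\in B$. Hence $u_0\in\rad(B)$: a maximal left ideal
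$M$ with $u_0\notin M$ would satisfy $M+Bu_0=B$, and so would contain one
of these invertible elements.
\end{proof}

A reader who wishes to quote Mankiewicz's theorem can apply it to
$T|_{\Omega_A}$ in place of Lemma \ref{centre} and Steps 1 and 2. The
proof then consists of Lemma \ref{dist} and Steps 3 and 4 alone. Some
argument of Mazur--Ulam strength is needed in any case, as the following
example shows.

\begin{example}
Let $f:X\to Y$ be a surjective isometry between real Banach spaces. Give
$A=\mathbb{R}\oplus X$ and $B=\mathbb{R}\oplus Y$ the norm
$\|(s,x)\|=|s|+\|x\|$ and the product $(s,x)(t,y)=(st,sy+tx)$. An element
$(s,x)$ is invertible exactly when $s\ne0$, so $T(s,x)=(s,f(x))$ is an
isometry of $A^{-1}$ onto $B^{-1}$. Theorem \ref{main} says that $f$ is
affine, and here $u_0=(0,f(0))$.
\end{example}

The convention $\|e_A\|=1$ enters only through Lemma \ref{dist}. At least
for real algebras it cannot be dropped.

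\begin{example}
Give $\mathbb{R}^2$ the coordinatewise product and the submultiplicative
norm $\|(s,t)\|=|s|+|t|$, so that $\|e\|=2$. On the open subgroup
$\{(s,t):st>0\}$, let $T$ fix each point of the positive quadrant and
exchange the two coordinates on the negative quadrant. Points $p,q$ of
opposite quadrants satisfy $\|p-q\|=\|p\|+\|q\|$, so $T$ is an isometry of
this group onto itself. It has no affine extension, because an affine map
that fixes each point of an open quadrant is the identity.
\end{example}

\end{document}
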